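# Breakdown of every smooth solution, and global weak solutions, for the amplitude equation of nonlinear surface waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly nonlinear surface waves on a plasma–vacuum interface obey the Hamilton–Il'insky–Zabolotskaya equation, which was known to be solvable for smooth data and short times. On the line and on the circle, we prove that every nonconstant smooth solution breaks down within an explicit time. We also prove that every finite-energy datum has a global weak solution that is continuous for $t>0$. For all nonconstant periodic or localized data, the slope of every weak solution becomes unbounded in finite time. On the circle our solutions lose their energy at a universal rate.

## 1. Introduction

Let $X=\mathbb R$ or $X=\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\mathbb H$ be the Hilbert transform, with symbol $-i\operatorname{sgn}k$. We study real solutions of

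$$\varphi_t+\tfrac12\mathbb H[\Phi^2]_{xx}+\Phi\varphi_{xx}=0,\qquad \Phi=\mathbb H\varphi. \tag{1}$$

Secchi [17] derived (1) for the displacement of a plasma–vacuum interface. It also arises for Rayleigh waves [12] and current-vortex sheets [1, 2].

**Notation.** We write $f(x)=\int\hat f(k)e^{ikx}dk$, where $dk$ is Lebesgue measure if $X=\mathbb R$ and counting measure on $\mathbb Z$ if $X=\mathbb T$. Put $\Lambda=\mathbb H\partial_x=|\partial_x|$ and $P_y=e^{-y\Lambda}$.

The energy space is $E=\dot H^{1/2}(X)$, taken modulo constants, with

$$\langle\varphi,\chi\rangle=\int_X\Lambda^{1/2}\varphi\,\Lambda^{1/2}\chi\,dx,\qquad [\varphi]^2=\langle\varphi,\varphi\rangle.$$

Let $E^s=\{\varphi\in E:\Lambda^{1/2}\varphi\in H^s\}$ and $E^\infty=\bigcap_sE^s$. A *strong solution* is one in $C(I;E^s)\cap C^1(I;E^{s-1})$ with $s>2$.

### Previous results

For $\varphi_0\in E^s$, $s>2$, there is a unique strong solution on a maximal interval $(-T_-,T_+)$. This is due to Hunter [13] on $\mathbb T$ and to Secchi [17, Theorem 3] on $\mathbb R$. Secchi also proved a lower bound for $T_\pm$ and a continuation criterion [17], and continuous dependence on the data [18]. Local theory for related kernels is in [3, 4]. Local-in-time expansions for the underlying free boundary problems are in [16, 19].

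Numerical computations [1, 12] indicate that $\varphi_x$ blows up while $\varphi$ stays continuous; see also the survey [14]. Global existence of weak solutions is stated as an open question in [17]. To my knowledge, neither breakdown for a single datum nor global weak solvability has been proved. Both are known for the Burgers–Hilbert equation [5, 6], a different surface wave model whose nonlinearity is local.

### New results

Throughout, $\varphi_0$ is nonconstant and $A=[\varphi_0]>0$.

**Theorem 1 (breakdown).** Let $\varphi_0\in E^s$, $s>2$, and $M_\pm=\sup(\pm\varphi_0')$. Then $M_\pm>0$ and

$$T_\pm\le \frac{A}{2M_\pm^2}.$$

On $\mathbb T$ one also has $T_\pm\le 4/(3M_\pm)$.

For example, $\varphi_0=\sin x$ gives $T_\pm\le\sqrt\pi/2$.

To define weak solutions, associate with $\varphi\in E$ the harmonic functions

$$W(y)=P_y\varphi_x,\qquad V(y)=P_y\Lambda\varphi=\mathbb HW(y)$$

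on $\Omega=X\times(0,\infty)$. Set

$$J(\varphi)=2\int_0^\infty P_y\big[V(y)^2\big]\,dy,\qquad N(\varphi)=\partial_xJ(\varphi).$$

In Section 2 we check that (1) is the equation $\varphi_t=N(\varphi)$ and that $J:E\to L^1(X)$ is continuous. So $N$ is the unique continuous extension of the nonlinearity to $E$, with values in distributions.

A *weak solution* is a weakly continuous map $\varphi:[0,\infty)\to E$ such that, for all $t\geq0$, $[\varphi(t)]\le[\varphi_0]$ and

$$\varphi(t)=\varphi_0+\partial_x\int_0^tJ(\varphi(t'))\,dt'. \tag{2}$$

Once a representative of $\varphi_0$ is chosen, (2) fixes the additive constant in $\varphi(t)$.

**Theorem 2 (global weak solutions).** For every $\varphi_0\in E$ there is a weak solution with the following properties.

(a) For all $t>0$, $\varphi_x(t)\ge-\sqrt{A/(2t)}$ in the sense of distributions.

(b) For all $T>0$, $\int_0^T\iint_\Omega|W|^3\,dx\,dy\,dt\le 3A^{5/2}T^{1/2}$.

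(c) $\varphi$ is continuous on $X\times(0,\infty)$, and for $0<r\le\sqrt{At}/e$,

$$|\varphi(x+r,t)-\varphi(x,t)|\le 8A\,\big(\log(\sqrt{At}/r)\big)^{-1/2}.$$

(d) On $\mathbb T$, $\varphi_x(t)\ge-4/(3t)$ and $[\varphi(t)]\le C_*/t$, where $C_*$ is an absolute constant.

If $\varphi_0\in E^s$ with $s>2$, every weak solution equals the strong solution on $[0,T_+)$.

**Theorem 3 (the slope blows up).**

(a) Let $\varphi_0\in E$. If $X=\mathbb R$, assume also that $\varphi_0\in L^1\cap L^2$. There is a finite $T_*$, depending only on $\varphi_0$, such that every weak solution satisfies

$$\int_0^{T_*}\|\varphi_x(t)\|_{L^\infty}^2\,dt=\infty.$$

(b) On $\mathbb T$, the solution of Theorem 2 has $\varphi_x\notin L^3(\mathbb T\times(0,T))$ whenever $T>C_*/A$.

Theorem 2 answers the question in [17]. It lowers the regularity needed for existence from $s>2$ to $s=0$ and makes existence global. Theorems 1 and 3 show that weak solutions are unavoidable.

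We do not prove uniqueness after $T_+$, or that the slope is already unbounded as $t\uparrow T_+$. The results concern (1), not the full plasma–vacuum system.

**Method.** The main new ingredients are two pointwise identities with a sign (Lemma 4) and the cubic estimate in Theorem 2(b). The first identity shows that $w=\varphi_x$ solves

$$w_t-2(\mathbb Hw)\,w_x=\mathcal D,\qquad \mathcal D\ge |w|^3/A.$$

This is the transport equation of Córdoba, Córdoba and Fontelos [10] with a coercive source. The lower bound is in the spirit of the nonlinear maximum principle of Constantin and Vicol [9]. At the maximum of $w$ it forces breakdown. At the minimum it gives a one-sided bound like Oleinik's [15].

## 2. Preliminaries

We write $\iint$ for integration over $\Omega$, and $V^\chi(y)=P_y\Lambda\chi$. Put

$$U=W+iV=2i\int_{k>0}k\hat\varphi(k)e^{ik(x+iy)}dk.$$

For $\varphi\in E$ and $y>0$,

$$\iint W^2=\iint V^2=\tfrac12[\varphi]^2,\qquad |U(x,y)|\le\frac{[\varphi]}{2\sqrt\pi\,y},\qquad \int_XW^3dx=3\int_XWV^2dx. \tag{3}$$

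The first statement is Plancherel's theorem. The second follows from Cauchy–Schwarz, since $\int_{k>0}k|\hat\varphi|^2dk=[\varphi]^2/(4\pi)$ and $\int_{k>0}ke^{-2ky}dk\le1/(4y^2)$ for both measures. The third is the real part of $\int_XU^3dx=0$, which holds because $U(y)\in L^2\cap L^\infty$ has only positive frequencies.

By the first statement, $J:E\to L^1$ is continuous and $\|J(\varphi)\|_{L^1}=[\varphi]^2$.

**The symbol.** We describe a real quadratic expression by the symmetric symbol $q$ for which it equals $\int\!\int q(k,\ell)\hat\varphi(k)\hat\varphi(\ell)e^{i(k+\ell)x}dk\,d\ell$. By symmetry and reality, it suffices to know $q(k,m)$ and $q(k,-m)$ for $k\ge m>0$.

Integrating in $y$ shows that $N$ has symbol

$$n(k,\ell)=\frac{2i(k+\ell)|k||\ell|}{|k|+|\ell|+|k+\ell|},\qquad\text{so}\quad n(k,m)=ikm,\quad n(k,-m)=im(k-m). \tag{4}$$

With $s_k=\operatorname{sgn}k$, the symbol of $-\frac12\mathbb H[\Phi^2]_{xx}-\Phi\varphi_{xx}$ is

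$$\tfrac i2\big(s_ks_\ell s_{k+\ell}(k+\ell)^2-s_k\ell^2-s_\ell k^2\big).$$

It takes the same two values. Hence (1) is $\varphi_t=N(\varphi)$. The spectral form printed in [17] has the opposite sign, which amounts to replacing $\varphi$ by $-\varphi$.

For $\psi=\Lambda^{1/2}\varphi$ we have $\Lambda^{1/2}N(\varphi)=\partial_xB(\psi,\psi)$, where, as in [13, 17], $B$ has symbol

$$S(k,\ell)=\frac{2|k\ell(k+\ell)|^{1/2}}{|k|+|\ell|+|k+\ell|}\le\min(|k|,|\ell|,|k+\ell|)^{1/2}.$$

Young's inequality gives, for $s\ge2$,

$$\|B(\psi,\tilde\psi)\|_{H^s}\le C_s\big(\|\psi\|_{H^s}\|\tilde\psi\|_{H^2}+\|\psi\|_{H^2}\|\tilde\psi\|_{H^s}\big). \tag{5}$$

**Testing.** For $\chi\in E^s$ with $s>2$ we have $\int(|k|+k^2)|\hat\chi|\,dk<\infty$. So $\partial_xV^\chi$ is bounded, and

$$\langle N(\varphi),\chi\rangle=-2\iint V^2\,\partial_xV^\chi. \tag{6}$$

Taking $\chi=\varphi$ shows that strong solutions conserve $[\varphi]$. Modulo constants, (2) is equivalent to

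$$\langle\varphi(t),\chi\rangle=\langle\varphi_0,\chi\rangle-2\int_0^t\!\iint V^2\,\partial_xV^\chi\qquad\text{for all }\chi\in E^\infty. \tag{7}$$

To recover (2), let $\Lambda\chi$ be any test function of mean zero. By density, (7) extends to $\chi\in E^s$, $s>2$.

**Differentiating a maximum** (compare [7]). Let $C_0(X)$ be the space of continuous functions, vanishing at infinity if $X=\mathbb R$. Suppose $f:I\to C_0(X)$ is locally Lipschitz and differentiable almost everywhere. Then $M(t)=\sup_xf(x,t)$ is locally Lipschitz, and for almost every $t$,

$$M'(t)=f_t(x,t)\quad\text{at every maximizer }x\text{ of }f(\cdot,t). \tag{8}$$

Indeed, $t'\mapsto M(t')-f(x,t')$ has a minimum at $t'=t$.

## 3. Two identities and the proof of Theorem 1

Let $\varphi\in E^s$, $s>2$. Fix $x$ and put $c(k)=\hat\varphi(k)e^{ikx}$. For real $a>0$ define

$$F(a)=\int_{k>a}(k-a)c(k)\,dk,\qquad G(a)=\int_{k>a}c(k)\,dk,$$

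and set

$$\mathcal D(x)=12\int_0^\infty|F(a)|^2da,\qquad \mathcal Q(x)=4\int_0^\infty a|G(a)|^2da.$$

Here $da$ is Lebesgue measure, also when $X=\mathbb T$.

**Lemma 4.** At every point,

$$\partial_xN(\varphi)=2(\Lambda\varphi)\varphi_{xx}+\mathcal D,\qquad \mathbb HN(\varphi)=(\Lambda\varphi)^2-\mathcal Q.$$

*Proof.* For $k\ge m>0$,

$$12\int_0^m(k-a)(m-a)\,da=2(3km^2-m^3),\qquad 4\int_0^ma\,da=2m^2.$$

Expand $|F|^2$ and $|G|^2$, using $\overline{c(m)}=c(-m)$. The pairs $(k,-m)$ and $(-m,k)$ each receive half of these values. Together with (4), this gives the following symbols.

| expression | at $(k,m)$ | at $(k,-m)$ |
|---|---|---|
| $\partial_xN$ | $-km(k+m)$ | $-m(k-m)^2$ |
| $2(\Lambda\varphi)\varphi_{xx}$ | $-km(k+m)$ | $-km(k+m)$ |
| $\mathcal D$ | $0$ | $3km^2-m^3$ |
| $\mathbb HN$ | $km$ | $m(k-m)$ |
| $(\Lambda\varphi)^2$ | $km$ | $km$ |
| $\mathcal Q$ | $0$ | $m^2$ |

Both identities hold in each column. All symbols are $O(|k||\ell|(1+|k|+|\ell|))$, so all integrals converge absolutely. ∎

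**Lemma 5.** At every point:

1. $|\varphi_x|^3\le[\varphi]\,\mathcal D$.
2. If $X=\mathbb T$, then $\varphi_x^2\le\frac43\mathcal D$.
3. For every $y>0$, $|(1-P_y)^2\mathbb H\varphi|\le y\sqrt{\mathcal Q}$.

*Proof.* (1) Let $\eta(a)=ae^{-ya}$. Then

$$\int_0^k(k-a)\eta''(a)\,da=ke^{-yk}-k,\qquad \int_0^\infty|\eta''|^2da=\frac{5y}4.$$

Hence $U(x,y)-U(x,0)=2i\int_0^\infty F\eta''\,da$. By Cauchy–Schwarz and (3),

$$|\varphi_x(x)|\le|U(x,0)|\le\sqrt{\tfrac5{12}\mathcal Dy}+\frac{[\varphi]}{2\sqrt\pi\,y}.$$

If $\mathcal D=0$, let $y\to\infty$. Otherwise take $y=([\varphi]^2/\mathcal D)^{1/3}$ and use $\sqrt{5/12}+1/(2\sqrt\pi)<1$.

(2) On $\mathbb T$ the function $F$ is affine on $[0,1]$, so $F(0)=\int_0^1(4-6a)F(a)\,da$. Since $\int_0^1(4-6a)^2da=4$, we get $|F(0)|^2\le\mathcal D/3$. Finally, $|\varphi_x|\le2|F(0)|$.

(3) Now let $\eta(a)=(1-e^{-ya})^2$. Then

$$(1-P_y)^2\mathbb H\varphi(x)=2\operatorname{Im}\int_{k>0}\eta(k)c(k)\,dk=2\operatorname{Im}\int_0^\infty\eta'G\,da.$$

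From $0\le\eta'(a)\le2y^2ae^{-ya}$ we get $\int_0^\infty|\eta'|^2a^{-1}da\le y^2$. Apply Cauchy–Schwarz. ∎

**Proof of Theorem 1.** The slope of a nonconstant element of $E^s$ takes both signs. This is clear on $\mathbb T$. On $\mathbb R$, a nonzero slope of one sign would give $|W(x,y)|\ge c/y$ for $y\ge\max(1,|x|)$, with some $c>0$. This contradicts $W\in L^2(\Omega)$.

For the strong solution, $w=\varphi_x$ lies in $C^1(I;C_0(X))$, $w_x$ is continuous, and $[\varphi(t)]=A$. So $M(t)=\sup_xw(x,t)$ is positive and attained. At a maximizer $w_x=0$, and Lemma 4 gives $w_t=\mathcal D$.

By (8) and Lemma 5, $M'\ge M^3/A$ almost everywhere. Therefore

$$0<M(t)^{-2}\le M_+^{-2}-2t/A\qquad(0\le t<T_+),$$

which is the bound on $T_+$. On $\mathbb T$ we also have $M'\ge\frac34M^2$, so $T_+\le4/(3M_+)$. For $T_-$, apply the same argument to the solution $-\varphi(x,-t)$. ∎

## 4. Proof of Theorem 2

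### 4.1. The viscous equation

**Lemma 6.** For $\varepsilon>0$ and data in $E^\infty$, the equation

$$\varphi_t=N(\varphi)+\varepsilon\varphi_{xx} \tag{9}$$

has a solution that lies in $C^1([0,\infty);E^s)$ for every $s$. It satisfies

$$[\varphi(t)]^2+2\varepsilon\int_0^t[\varphi_x]^2dt'=[\varphi(0)]^2. \tag{10}$$

*Proof.* With $\psi=\Lambda^{1/2}\varphi$, the equation is $\psi_t=\partial_xB(\psi,\psi)+\varepsilon\psi_{xx}$. The operator $\partial_xe^{\varepsilon t\partial_x^2}$ has norm at most $(\varepsilon t)^{-1/2}$ on $H^s$. By (5), Duhamel's formula and contraction, there is a unique local solution in each $H^s$, $s\ge3$. It continues as long as its $H^s$ norm stays bounded.

Identity (10) follows from (6). By (5) and the parabolic energy estimate,

$$\frac d{dt}\|\psi\|_{H^s}^2\le C_{s,\varepsilon}\|\psi\|_{H^2}^2\|\psi\|_{H^s}^2.$$

It therefore suffices to bound $\int\|\psi\|_{H^2}^2dt$ on bounded time intervals.

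On the plane $k_1+k_2+k_3=0$, the symbol $S(k_1,k_2)$ is symmetric in all three variables and is at most $|k_1k_2k_3|^{1/6}$. On that plane also $k_1^3+k_2^3+k_3^3=3k_1k_2k_3$. Define $g$ by $\hat g=|k|^{7/6}|\hat\psi|$. Symmetrization, the Sobolev inequality and interpolation give

$$\begin{aligned}\frac12\frac d{dt}\|\psi_x\|_2^2+\varepsilon\|\psi_{xx}\|_2^2&=\int_X\psi_{xxx}B(\psi,\psi)\,dx\le\int_Xg^3dx\\&\le C\|\Lambda^{4/3}\psi\|_2^3\le C\|\psi_x\|_2^2\|\psi_{xx}\|_2.\end{aligned}$$

Hence

$$\frac d{dt}\|\psi_x\|_2^2+\varepsilon\|\psi_{xx}\|_2^2\le C_\varepsilon\|\psi_x\|_2^4.$$

By (10), $\int\|\psi_x\|_2^2dt$ is bounded. Gronwall's inequality then bounds $\|\psi_x\|_2$ and $\int\|\psi_{xx}\|_2^2dt$, as required. ∎

### 4.2. Uniform estimates

Let $\varphi=\varphi^\varepsilon$ solve (9) with datum $P_\varepsilon\varphi_0\in E^\infty$. Then $[\varphi(t)]$ is nonincreasing and at most $A$. We prove the inequalities in (a)–(d) for this solution.

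**One-sided bounds.** Let $\mu(t)=\sup_x(-\varphi_x)\ge0$. At a minimum of $w=\varphi_x$, Lemma 4 gives $w_t=\mathcal D+\varepsilon w_{xx}\ge\mathcal D$.

By (8) and Lemma 5, $\mu'\le-\mu^3/A$ almost everywhere on $\{\mu>0\}$. On $\mathbb T$, also $\mu'\le-\frac34\mu^2$ there. Thus

$$\mu(t)\le\sqrt{A/(2t)},\qquad\text{and on }\mathbb T,\quad\mu(t)\le4/(3t). \tag{11}$$

The Poisson kernel is positive, so $W\ge-\mu$. Hence $|W|^3\le W^3+2\mu W^2$, and

$$\iint|W|^3\le\iint W^3+\mu[\varphi]^2. \tag{12}$$

**The cubic estimate.** Let $K_R=\int_0^RP_s\,ds$. This multiplier satisfies $0\le K_R\le R$ and $\Lambda K_R=1-P_R$. For $\chi=K_R\varphi$ we therefore have $\partial_xV^\chi(y)=W(y)-W(y+R)$.

Test (9) with this $\chi$ and drop the nonpositive viscous term. By (6) and (3),

$$\begin{aligned}\frac12\frac d{dt}\langle\varphi,K_R\varphi\rangle&\le-2\iint V(y)^2\big(W(y)-W(y+R)\big)\\&\le-\frac23\iint W^3+\frac{A^3}{2\sqrt\pi R}.\end{aligned} \tag{13}$$

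Integrate in time and use (11) and (12):

$$\int_0^T\!\iint|W|^3\le\frac34RA^2+\frac{3A^3T}{4\sqrt\pi R}+A^2\sqrt{2AT}.$$

Taking $R=\sqrt{AT}$ gives (b).

**The modulus of continuity.** Fix $t>0$ and put

$$R=\sqrt{At},\qquad M=\sqrt{A/(2t)},\qquad\lambda=\log(R/r)\ge1.$$

Regard periodic functions as functions on $\mathbb R$. By (11), $\varphi_x+M\ge0$. Let

$$\delta=\int_x^{x+r}(\varphi_x+M)=\varphi(x+r)-\varphi(x)+Mr\ge0.$$

For $y\ge r$ the Poisson kernel is at least $1/(2\pi y)$ on $[-r,r]$. Hence $W(x,y)+M\ge\delta/(2\pi y)$.

For both frequency measures,

$$\int_{k>0}\frac{(e^{-rk}-e^{-Rk})^2}k\,dk\le\int_r^R\!\int_{k>0}e^{-yk}\,dk\,dy\le\lambda.$$

So Cauchy–Schwarz gives $\big|\int_r^RW(x,y)\,dy\big|\le A\sqrt{\lambda/\pi}$.

Integrate the lower bound for $W+M$ over $r\le y\le R$, using $MR=A/\sqrt2$. This gives

$$\delta\le\frac{2\pi}\lambda\Big(\frac A{\sqrt2}+A\sqrt{\lambda/\pi}\Big)\le\frac{(\sqrt2\,\pi+2\sqrt\pi)A}{\sqrt\lambda}\le\frac{8A}{\sqrt\lambda}.$$

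Also $Mr=Ae^{-\lambda}/\sqrt2\le A/\sqrt\lambda$. Since $-Mr\le\varphi(x+r)-\varphi(x)\le\delta$, the inequality in (c) follows.

**Decay on $\mathbb T$.** Normalize $\varphi$ to have mean zero, so that $\|\varphi\|_\infty\le2\pi\mu$. Test (9) with $\Lambda^{-1}\varphi$, which is the case $R=\infty$ of (13). With (12) this gives

$$\frac34\frac d{dt}\|\varphi\|_2^2+\iint|W|^3\le\mu[\varphi]^2.$$

We have $\int_0^1\int_{\mathbb T}W^2\,dx\,dy\ge\frac12(1-e^{-2})[\varphi]^2$. By Hölder's inequality, $\iint|W|^3\ge c[\varphi]^3$ for an absolute $c>0$. Young's inequality then yields

$$\frac34\frac d{dt}\|\varphi\|_2^2+\frac c2[\varphi]^3\le C\mu^3.$$

Integrate over $[t/2,t]$, using (11) and the monotonicity of $[\varphi]$. We obtain $t[\varphi(t)]^3\le Ct^{-2}$, which completes (d).

### 4.3. Passage to the limit

For $\chi\in E^\infty$, (6) gives

$$\Big|\frac d{dt}\langle\varphi^\varepsilon,\chi\rangle\Big|\le A^2\|\Lambda\chi_x\|_\infty+\varepsilon A[\chi_{xx}].$$

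By Arzelà–Ascoli and a diagonal argument, along a sequence $\varepsilon\to0$ we have $\varphi^\varepsilon(t)\rightharpoonup\varphi(t)$ in $E$ for every $t\ge0$. The limit is weakly continuous, with $\varphi(0)=\varphi_0$ and $[\varphi(t)]\le A$.

By (3), the value of $U$ at a point of $\Omega$ is a bounded linear functional on $E$. Hence $U^\varepsilon\to U$ pointwise.

By (b) and the boundedness of $\mathbb H$ on $L^3$, the functions $V^\varepsilon$ are bounded in $L^3(\Omega\times(0,T))$. So $(V^\varepsilon)^2$ is bounded in $L^{3/2}$ and converges pointwise to $V^2$. It therefore converges weakly in $L^{3/2}$ to $V^2$.

Since $\partial_xV^\chi\in L^2(\Omega)\cap L^\infty(\Omega)\subset L^3(\Omega)$, the nonlinear term passes to the limit. The viscous term tends to zero. Thus (7) holds, and $\varphi$ is a weak solution.

Statements (a) and (d) are preserved by weak limits, and (b) follows from Fatou's lemma.

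The map $\varphi\mapsto\varphi(\cdot+r)-\varphi$ is bounded from $E$ to $L^2$. So for each $t$ and $r$, the inequality in (c) holds for almost every $x$. The spatial mollifications of $\varphi$ are continuous in $(x,t)$ by (2). By that inequality they converge uniformly on $X\times[t_0,\infty)$ for every $t_0>0$. This proves (c).

### 4.4. Agreement with the strong solution

We use the relative energy method [11]. Let $\varphi$ be any weak solution, and let $\tilde\varphi$ be the strong solution with the same datum. Write $\tilde V=V^{\tilde\varphi}$.

We may use $\tilde\varphi(t)$ as a time-dependent test function. To see this, apply (7) on each interval of a partition of $[0,t]$ and let the mesh tend to zero. The sums converge because $\tilde\varphi\in C(I;E^s)\cap C^1(I;E)$ and $\varphi$ is weakly continuous.

By (6), integration by parts and density, $\langle\varphi,\tilde\varphi_t\rangle=4\iint V\tilde V\tilde V_x$. Since $\iint\tilde V^2\tilde V_x=0$, we obtain

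$$\langle\varphi(t),\tilde\varphi(t)\rangle=A^2-2\int_0^t\!\iint\tilde V_x(V-\tilde V)^2.$$

Now $[\varphi(t)]\le A=[\tilde\varphi(t)]$. With (3) this gives

$$[\varphi(t)-\tilde\varphi(t)]^2\le2\int_0^t\|\Lambda\tilde\varphi_x\|_\infty\,[\varphi-\tilde\varphi]^2\,dt'.$$

Gronwall's inequality gives $\varphi=\tilde\varphi$ on $[0,T_+)$. ∎

**Remark.** On $\mathbb T$, (10) and (d) give anomalous dissipation for every nonconstant datum:

$$\liminf_{\varepsilon\to0}\,2\varepsilon\int_0^t[\varphi^\varepsilon_x]^2dt'\ge A^2-C_*^2/t^2.$$

## 5. Proof of Theorem 3

### 5.1. Part (a)

A Lipschitz solution is too rough for the argument of Theorem 1. We instead apply the second identity of Lemma 4 to $P_r\varphi$, at a minimum of $P_r\mathbb H\varphi$, and show that the regularization error vanishes there as $r\to0$.

Let $\varphi$ be a weak solution, and suppose that $L(t)=\|\varphi_x(t)\|_\infty$ belongs to $L^2(0,T)$. We bound $T$ in terms of $\varphi_0$.

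**Step 1: set-up.** The function $\mathbb H\varphi_0$ is negative on a set of positive measure. On $\mathbb T$ this holds because it is nonzero with mean zero. On $\mathbb R$, since $\varphi_0\in L^1\cap L^2$,

$$\int\frac{y^2}{x^2+y^2}\,\mathbb H\varphi_0\,dx=-\int\frac{xy}{x^2+y^2}\,\varphi_0\,dx\longrightarrow0\qquad(y\to\infty).$$

If $\mathbb H\varphi_0\ge0$, monotone convergence would give $\mathbb H\varphi_0=0$, a contradiction.

By (2), the harmonic extension of $\mathbb H\varphi(t)$ is

$$\Phi(\cdot,y,t)=P_y\mathbb H\varphi_0+\int_0^t\Lambda P_yJ(\varphi(t'))\,dt'.$$

It satisfies $\Phi_x=V$ and $\Phi_y=W$. The kernel of $\Lambda P_y$ is bounded by $1/(\pi y^2)$, so

$$|\Phi(x,y,t)|\le\beta(y,t):=\|\varphi_0\|_2\,y^{-1/2}+A^2t\,y^{-2}. \tag{14}$$

For fixed $y>0$, the integrand is a bounded measurable function of $t'$ with values in $C_0(X)$. So (8) applies to $-\Phi(\cdot,y,t)$.

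Put

$$\kappa(y,t)=\sup_x\big(-\Phi(x,y,t)\big)\ge0.$$

The supremum is attained whenever it is positive. The function $\kappa$ is nonincreasing in $y$, by positivity of the Poisson kernel. It is convex in $y$, by the three-lines theorem for bounded harmonic functions.

Since $P_r\mathbb H\varphi_0\to\mathbb H\varphi_0$ in $L^2$, there is $\kappa_0>0$ such that $\kappa(r,0)\ge2\kappa_0$ for all small $r>0$. Choose $b>0$ with

$$\|\varphi_0\|_2\,b^{-1/2}+A^2b^{-2}\le\kappa_0/6,$$

and set $Y(t)=b\sqrt{1+t}$. Then

$$3\beta(Y(t),t)\le\kappa_0/2\qquad\text{for all }t\ge0. \tag{15}$$

**Step 2: the regularization error.** Fix $t$ with $L=L(t)<\infty$, and omit $t$ from the notation. Define

$$\mathcal C_r=\Lambda P_rJ(\varphi)-\Lambda J(P_r\varphi).$$

*Claim.* We have $|\mathcal C_r|\le CL^2$, with $C$ absolute. Moreover, if $r_n\to0$ and $x_n$ minimizes $\Phi(\cdot,r_n)$, then $\mathcal C_{r_n}(x_n)\to0$.

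Because $U(s)$ has only positive frequencies, $P_r[U(s)^2]=U(s+r)^2$. The real part of this identity allows us to replace $V$ by $W$:

$$\begin{aligned}\mathcal C_r&=2\int_0^\infty\Lambda P_s\big(P_r[V(s)^2]-V(s+r)^2\big)\,ds\\&=2\int_0^\infty\Lambda P_s\big(P_r[W(s)^2]-W(s+r)^2\big)\,ds.\end{aligned}$$

Given $x_0$, let $\omega(x,s)=W(x_0+rx,rs)$. This function is harmonic on the upper half-plane and bounded by $L$. Rescaling gives $\mathcal C_r(x_0)=2\int_0^\infty j(s)\,ds$, where

$$j(s)=\Lambda P_{s+1}[\omega(s)^2](0)-\Lambda P_s[\omega(s+1)^2](0).$$

The kernel of $\Lambda P_s$ has integral zero and $L^1$ norm $C/s$. We bound $j$ in two ranges.

- Let $s\ge1$. The kernel of $\Lambda(P_{s+1}-P_s)$ has $L^1$ norm at most $C/s^2$, and $\|\omega(s)^2-\omega(s+1)^2\|_\infty\le CL^2/s$. So $|j(s)|\le CL^2/s^2$.
- Let $s\le1$. The first term of $j$ is bounded by $CL^2$. So is the second, by $\|\Lambda f\|_\infty\le C(\|f\|_\infty+\|f''\|_\infty)$ and the interior estimates for $\omega$.

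Thus

$$|j(s)|\le CL^2(1+s)^{-2}, \tag{16}$$

which proves the first assertion.

For the second assertion, note that $\kappa$ is convex and $L$-Lipschitz in $y$. It therefore has a finite limit $\kappa(0)$ and a finite right derivative $-\sigma$ at $y=0$. Consider the harmonic functions

$$g_n(x,y)=\frac{\Phi(x_n+r_nx,\,r_ny)+\kappa(0)}{r_n}.$$

They satisfy

$$g_n(x,y)\ge\frac{\kappa(0)-\kappa(r_ny)}{r_n}\ge0.$$

The first inequality is an equality at $(0,1)$, and the middle expression tends to $\sigma y$.

By Harnack's inequality, $(g_n)$ is precompact for locally uniform convergence. Any limit $g$ is harmonic, with $g\ge\sigma y$ and $g(0,1)=\sigma$. The strong maximum principle gives $g=\sigma y$.

Hence $\omega_n(x,s):=W(x_n+r_nx,r_ns)=\partial_yg_n(x,s)$ converges pointwise to the constant $\sigma$, with $|\omega_n|\le L$. The kernels in $j$ are integrable with integral zero, so the corresponding $j_n(s)$ tends to $0$ for every $s>0$. By (16) and dominated convergence, the claim follows.

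**Step 3: a Riccati inequality.** Let $r_n=1/n$ and $\kappa_n(t)=\kappa(r_n,t)$ for $n\ge1$. Suppose $\kappa_n(t)>0$, and let $x_n$ minimize $\Phi(\cdot,r_n,t)$. Then $\Lambda P_{r_n}\varphi(x_n)=\Phi_x(x_n,r_n,t)=0$.

Since $\mathbb HN=\Lambda J$, (8) and Lemma 4 give, for almost every such $t$,

$$\kappa_n'(t)=-\Lambda P_{r_n}J(\varphi)(x_n)=\mathcal Q[P_{r_n}\varphi](x_n)-\mathcal C_{r_n}(x_n).$$

By Lemma 5(3), (14) and (15), with $Y=Y(t)$,

$$\begin{aligned}Y\sqrt{\mathcal Q[P_{r_n}\varphi](x_n)}&\ge\big|\Phi(x_n,r_n)-2\Phi(x_n,r_n+Y)+\Phi(x_n,r_n+2Y)\big|\\&\ge\kappa_n-\kappa_0/2.\end{aligned}$$

Define the measurable functions

$$e_n(t)=\Big(Y(t)^{-2}\big(\kappa_n(t)-\kappa_0/2\big)_+^2-\kappa_n'(t)\Big)_+.$$

Almost everywhere on $\{\kappa_n>0\}$ we have $e_n\le|\mathcal C_{r_n}(x_n)|$. Almost everywhere on $\{\kappa_n=0\}$ we have $e_n=0$. By the claim, $e_n\le CL^2$ and $e_n\to0$ almost everywhere. Hence $\int_0^Te_n\,dt\to0$.

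Fix $n$ with $\int_0^Te_n\,dt\le\kappa_0$ and $\kappa_n(0)\ge2\kappa_0$. On $[0,T]$ we then have

$$\kappa_n(t)\ge Z(t):=\kappa_0+\int_0^tY^{-2}(\kappa_n-\kappa_0/2)_+^2\,dt'.$$

The function $Z$ is finite by (14). Since $\kappa_n\ge Z\ge\kappa_0$, it satisfies $Z'\ge Z^2/(4b^2(1+t))$. Therefore

$$0<\frac1{Z(T)}\le\frac1{\kappa_0}-\frac{\log(1+T)}{4b^2}.$$

So $T<T_*:=\exp(4b^2/\kappa_0)-1$. This proves (a). ∎

### 5.2. Part (b)

We show that any weak solution with $\varphi_x\in L^3(X\times(0,T))$ satisfies $[\varphi(T)]=A$. For $T>C_*/A$ this contradicts Theorem 2(d). The argument is a commutator estimate in the manner of [8].

Let $v=\Lambda\varphi=\mathbb H\varphi_x\in L^3(X\times(0,T))$. By (2), $P_{r/2}\varphi$ is Lipschitz in time with values in $E$. By (7),

$$[P_{r/2}\varphi(T)]^2-[P_{r/2}\varphi_0]^2=-4\int_0^T\!\iint\big(V(y)^2-V(y+r)^2\big)\,\partial_xV(y+r).$$

The subtracted term contributes nothing, since it is an exact $x$-derivative. We have

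$$\|V(y)\|_3\le\|v\|_3,\qquad\|\partial_xV(y+r)\|_3\le\frac{C\|v\|_3}{y+r},$$

and

$$\|V(y)-V(y+r)\|_3\le\min\Big(\|v-P_rv\|_3,\ \frac{Cr}y\|v\|_3\Big).$$

After the substitution $y=rs$, Hölder's inequality bounds the right-hand side in absolute value by

$$C\int_0^T\|v\|_3^2\int_0^\infty\min\Big(\|v-P_rv\|_3,\ \frac{\|v\|_3}s\Big)\frac{ds}{1+s}\,dt.$$

This tends to $0$ as $r\to0$, by dominated convergence. Hence $[\varphi(T)]=A$. ∎
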